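\documentclass{article}
\usepackage{a4wide,amsmath,amsfonts,dsfont,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tqed}{\text{$\blacksquare$}}

\begin{document}
\title{Limit distribution of the scatter halfspace median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scatter halfspace median is a robust estimator of multivariate scatter that attains the minimax rate under contamination.
Its local behavior is governed by the best uniform approximation of a Gaussian process on the sphere by quadratic forms,
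and a limit distribution follows only once this approximation is known to be unique.
From dimension three on, Haar's condition fails and best approximations are in general not unique.
We prove that uniqueness holds with probability one for a general class of set-indexed Brownian bridges.
This yields the limit distribution of the scatter halfspace median at elliptically contoured densities in every dimension.
The limit has a density and does not depend on the location estimator, and the estimator is not asymptotically linear.
We also obtain the limit distribution of the minimum distance estimator over halfspaces in the multivariate normal model.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The scatter halfspace median is the counterpart of Tukey's median for covariance matrices.
It maximizes a depth on positive definite matrices that was introduced, in slightly different forms, by
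Zhang~\cite{zhang2002}, Chen, Gao and Ren~\cite{chengaoren2018}, and Paindaveine and Van Bever~\cite{paindaveine2018}.
It requires no moments and attains the minimax rate in Huber's contamination model~\cite{chengaoren2018},
which has made it a benchmark for robust covariance estimation.
The minimum distance estimator over halfspaces~\cite{beranmillar1987,donoholiu1988} is a close relative.
To use either of them for tests or confidence regions, one needs its limit distribution.

Zhang~\cite{zhang2002} obtained the $\sqrt n$-rate, and limit distributions under regularity conditions, for a family of depth estimators of dispersion.
Error bounds at elliptical distributions are given in~\cite{chengaoren2018},
and Bo\v{c}inec and Nagy~\cite{bocinecnagy2025} establish strong consistency and study $\alpha$-symmetric distributions.
The form of the limit is dictated by the theory of minimum distance estimation of Pollard~\cite{pollard1980}.
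At a standardized spherical distribution one expects
\begin{equation}
\label{eq:intro}
\sqrt n\,(\widehat\Sigma_n-I)\ \rightsquigarrow\
\mathop{\rm argmin}_{A=A'}\ \sup_{\|u\|=1}\big|G(u)-2f(1)\,u'Au\big|,
\end{equation}
where $G$ is a Brownian bridge indexed by slabs and $f$ is the marginal density.
However, this presupposes that the minimizer is unique with probability one.
Without uniqueness, the general theory only bounds limiting probabilities by hitting probabilities of a random set (see Ferger~\cite{ferger2010}).

The criterion in~\eqref{eq:intro} is convex but not strictly convex.
The usual lemma on the maximum of a Gaussian process~\cite{kimpollard1990} concerns the inner optimization over $u$ and not the outer one over $A$.
In the plane, quadratic forms satisfy Haar's condition and uniqueness is classical.
In higher dimensions they do not, and smooth functions can have many best approximations.
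Limits of the same max--min type were obtained for Tukey's median and for the deepest regression fit by
Nolan~\cite{nolan1999}, Bai and He~\cite{baihe1999} and Mass\'e~\cite{masse2002}.
For location the approximating functions are linear, so their zeros on the sphere are simple,
whereas a quadratic form can vanish to second order on a whole subsphere.
As far as we know, uniqueness in~\eqref{eq:intro} has not been established in any dimension above two.

In this paper we prove it in all dimensions.
It is a case of a general theorem, in which the approximating functions may have zeros of any finite order and no isotropy is needed.
The proof uses the roughness of $G$.
If the best approximation is not unique, its extremal points are in a degenerate position.
At most small scales, a Cameron--Martin shift of bounded size moves them out of this position, which forces an additional extremal point that is barely visible.
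The probability of such a point is arbitrarily small, and hence so is the probability of degeneracy.

Section~\ref{sec:def} defines the estimators and reduces their asymptotics to an approximation problem.
The uniqueness theorem is stated in Section~\ref{sec:unique}.
In Section~\ref{sec:elliptical} we apply it to obtain the limit distributions and some of their properties.
The proofs are collected in the appendix.

\section{Definition and preliminaries}
\label{sec:def}
Let $X_1,\ldots,X_n$ be a sample in $\R^k$, $k\geq2$, with empirical measure $P_n$, and let $T_n$ be an estimator of location.
We write $S(k)$ for the symmetric $k\times k$ matrices.
The depth of a positive definite $\Sigma\in S(k)$ is
\begin{equation}
\label{eq:depth}
D_n(\Sigma)=\inf_{\|u\|=1}\min\Big\{
P_n\big(|u'(x-T_n)|\leq\sqrt{u'\Sigma u}\big),\,
P_n\big(|u'(x-T_n)|\geq\sqrt{u'\Sigma u}\big)\Big\}.
\end{equation}
Its maximizer is typically not unique.
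By a \emph{scatter halfspace median} we mean any estimator $\widehat\Sigma_n$ with
$D_n(\widehat\Sigma_n)\geq\sup_\Sigma D_n(\Sigma)-o_\Prob(n^{-1/2})$.
We study it under the following condition.
\begin{quote}
\begin{itemize}
\item[(E)]
$X_i=\mu_0+\Sigma_0^{1/2}Z_i$, where $\Sigma_0$ is positive definite and the $Z_i$ are independent copies of a vector $Z$ with a spherically symmetric density.
The first coordinate of $Z$ has a bounded density $f$ that is continuous and positive at $1$, and $\int_{-1}^1f=1/2$.
Furthermore, $T_n-\mu_0=O_\Prob(n^{-1/2})$.
\end{itemize}
\end{quote}
The requirement $\int_{-1}^1f=1/2$ only fixes the scale of $\Sigma_0$.
Condition (E) covers the normal, Student and Cauchy models, with the location known or estimated by Tukey's median.

A \emph{minimum halfspace distance estimator} in the normal model is any pair $(\widetilde\mu_n,\widetilde\Sigma_n)$ that minimizes
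\begin{equation}
\label{eq:mindist}
(\mu,\Sigma)\mapsto\sup_H\big|P_n(H)-N(\mu,\Sigma)(H)\big|
\end{equation}
up to $o_\Prob(n^{-1/2})$, where $H$ runs through the closed halfspaces.

Both estimators nearly minimize the supremum norm $\|\cdot\|$ of a random function.
The next lemma is a version of the argument in~\cite{pollard1980}.
Weak convergence, denoted by $\rightsquigarrow$, is understood as in~\cite{vdvw1996}.

\begin{lemma}
\label{lem:reduction}
Let $T$ be a compact metrizable space, let $\Theta\subset\R^m$ be a neighborhood of $0$, and let $t\mapsto q_t$ be a linear map from $\R^m$ into $C(T)$.
For $\theta\in\Theta$, let $\Gamma_n(\theta)=\Gamma(\theta)+n^{-1/2}R_n(\theta)$ be bounded functions on $T$, with $\Gamma$ deterministic and $\Gamma(0)=0$.
Suppose that
\begin{itemize}
\item[(a)] $\|\Gamma(\theta)\|\geq c\min(|\theta|,1)$ for some $c>0$, and $\|\Gamma(\theta)+q_\theta\|=o(|\theta|)$ as $\theta\to0$;
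\item[(b)] $\sup_\theta\|R_n(\theta)\|=O_\Prob(1)$, and $\|R_n(\theta_n)-G_n\|=o_\Prob(1)$ whenever $\theta_n=O_\Prob(n^{-1/2})$, where $G_n\rightsquigarrow G$ and $G$ is continuous;
\item[(c)] with probability one, $t\mapsto\|G-q_t\|$ has a unique minimizer $\tau(G)$.
\end{itemize}
If $\|\Gamma_n(\widehat\theta_n)\|\leq\inf_\theta\|\Gamma_n(\theta)\|+o_\Prob(n^{-1/2})$, then
$(G_n,\sqrt n\,\widehat\theta_n)\rightsquigarrow(G,\tau(G))$.
\end{lemma}

For our estimators, conditions (a) and (b) are routine.
Condition (c) is not.
To see that it is no property of quadratic forms alone, take $k\geq3$ and $F(u)=\mathrm{Re}\,(u_1+iu_2)^4$.
At the eight points $(\cos(j\pi/4),\sin(j\pi/4),0,\ldots,0)$ we have $F=(-1)^j$, while the alternating sum of any quadratic form over these points is zero.
Hence the distance from $F$ to the quadratic forms is at least $1$.
Since $|F(u)-tu_3^2|\leq(u_1^2+u_2^2)^2+u_3^2\leq1$ for $|t|\leq1$, all the forms $tu_3^2$ with $|t|\leq1$ are best approximations.

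\section{Uniqueness of the best uniform approximation}
\label{sec:unique}
Let $T$ be a compact Riemannian manifold without boundary, of dimension at least one, with distance $\rho$ and closed balls $B(u,y)$.
Different components are at infinite distance.
Let $u\mapsto\bar u$ be an isometric involution of $T$ without fixed points.
We call a function $F$ \emph{odd} if $F(\bar u)=-F(u)$, and we call points \emph{unrelated} if no two of them, say $u$ and $v$, satisfy $v\in\{u,\bar u\}$.

Let $P$ be a probability measure on some sample space, and let $g_u$, $u\in T$, be measurable functions on it with values in $\{-1,1\}$ and with $g_{\bar u}=-g_u$ almost everywhere.
We suppose that there are measurable sets $W(u,y)$, $u\in T$, $y>0$, such that
\begin{equation}
\label{eq:bands}
\begin{split}
\{g_v\ne g_u\}&\subset W(u,y),\quad\text{if }\rho(u,v)\leq y,\\
W(v,y')&\subset W(u,y),\quad\text{if }\rho(u,v)+y'\leq y.
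\end{split}
\end{equation}
In the applications, $W(u,y)$ is a band of width of order $y$ around the boundary of $\{g_u=1\}$.
Let $T_0\subset T$ be a nonempty open set, invariant under the involution, such that $g_u$ is constant for $u\notin T_0$.
Let $\Q$ be a linear space of odd Lipschitz functions on $T$, of finite dimension $m\geq1$.
We impose the following conditions.
\begin{quote}
\begin{itemize}
\item[(A1)] $P(W(u,y))\leq C_0y$ for all $u\in T$ and $y>0$.
\item[(A2)] For each $x\in T_0$ there is $c>0$ such that
\[
P\big(W(u,y)\cap\{g_v\ne g_u\}\big)\geq c\min(y,\rho(u,v))
\]
for all $u,v$ in a neighborhood of $x$ and all $y$ in an interval $(0,y_0]$.
\item[(A3)] For unrelated $u,v\in T_0$,
\[
\lim_{\delta\downarrow0}\ \limsup_{y\downarrow0}\ y^{-1}P\big(W(u,y)\cap W(v,\delta)\big)=0.
\]
\item[(A4)] For unrelated $u_1,\ldots,u_r\in T_0$, the functions $1,g_{u_1},\ldots,g_{u_r}$ are linearly independent in $L^2(P)$.
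\item[(A5)] Each $q\in\Q$ vanishes outside $T_0$ and is infinitely differentiable on $T_0$.
If $q\ne0$, it does not vanish to infinite order at any point of $T_0$.
\end{itemize}
\end{quote}
Conditions (A1) and (A2) say that the boundary moves at a speed of order one, and (A3) says that different boundaries have negligible overlap.

Let $\G$ be the $P$-Brownian bridge, i.e., the centered Gaussian process on $L^2(P)$ with covariance $\Cov_P$, and put $G(u)=\G g_u$.
By (A1), $\E(G(u)-G(v))^2\leq4C_0\rho(u,v)$, so we may take $G$ continuous and odd.
Let $\mathcal M$ be the set of probability measures $\mu$ on $T$ with $\int q\,d\mu=0$ for all $q\in\Q$.
For odd continuous $F$, the classical duality of uniform approximation (e.g., see~\cite{rivlinshapiro1961}) reads
\begin{equation}
\label{eq:duality}
V(F):=\min_{q\in\Q}\|F-q\|=\min_{q\in\Q}\max_T(F-q)=\max_{\mu\in\mathcal M}\int F\,d\mu.
\end{equation}
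We call a minimizing $q$ a \emph{best approximation} and a maximizing $\mu$ an \emph{optimal measure} for $F$.

\begin{theorem}
\label{th:unique}
Suppose that (A1)--(A5) hold. Then, with probability one,
\begin{itemize}
\item[(i)] $G$ has a unique optimal measure $\mu_G$. It is carried by exactly $m+1$ unrelated points of $T_0$, and no nonzero element of $\Q$ vanishes at all of them;
\item[(ii)] $G$ has a unique best approximation in $\Q$.
\end{itemize}
\end{theorem}

Thus the extremal points of a typical path behave as they would under Haar's condition, although this condition may fail.

\section{Elliptically contoured densities}
\label{sec:elliptical}
We start by verifying the conditions for the two families of sets that occur in~\eqref{eq:depth} and~\eqref{eq:mindist}.
The standard normal density and distribution function are denoted by $\varphi$ and $\Phi$.

\begin{prop}
\label{prop:conditions}
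Conditions (A1)--(A5) hold in the following two cases.
\begin{itemize}
\item[(i)] \emph{Slabs.}
$P$ is the law of $Z$ in (E), and $T=T_0$ consists of the pairs $(u,\sigma)$, where $u$ is a unit vector up to sign and $\sigma=\pm1$.
The involution changes $\sigma$ into $-\sigma$, $g_{(u,\sigma)}(z)=\sigma(2\one_{\{|u'z|>1\}}-1)$, and $\Q$ consists of the functions $\sigma\,u'Au$, $A\in S(k)$.
\item[(ii)] \emph{Halfspaces.}
$P=N(0,I)$, $T$ is the unit sphere in $\R^{k+1}$, and $\bar u=-u$.
The set $T_0$ consists of the points $u=(-s,w)/\sqrt{1+s^2}$ with $s\in\R$ and $\|w\|=1$, for which $g_u(z)=2\one_{\{w'z\geq s\}}-1$.
At the two remaining points $\pm e_0=(\pm1,0)$ we put $g_u=\pm1$.
The space $\Q$ consists of the functions $\varphi(s)(w'b+\frac12s\,w'Aw)$, $b\in\R^k$, $A\in S(k)$, extended by zero at $\pm e_0$.
\end{itemize}
\end{prop}

Together with Lemma~\ref{lem:reduction} and Theorem~\ref{th:unique}, this gives our main result.

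\begin{theorem}
\label{th:scatter}
Suppose that (E) holds, and let $G$ be the continuous centered Gaussian process on the unit sphere with
\[
\E\,G(u)G(v)=4\,\Prob(|u'Z|\leq1,\,|v'Z|\leq1)-1.
\]
With probability one, $A\mapsto\sup_{\|u\|=1}|G(u)-u'Au|$ has a unique minimizer $A(G)$ in $S(k)$.
Every scatter halfspace median satisfies
\begin{equation}
\label{eq:limit}
\sqrt n\,(\widehat\Sigma_n-\Sigma_0)\ \rightsquigarrow\ \frac1{2f(1)}\,\Sigma_0^{1/2}A(G)\,\Sigma_0^{1/2}.
\end{equation}
\end{theorem}

To describe the limit further, let $\mathrm{vec}$ be the operator that stacks the columns of a matrix, and let $C_{k,k}$ be the commutation matrix.

\begin{corollary}
\label{cor:properties}
Suppose that (E) holds.
\begin{itemize}
\item[(i)] Any two scatter halfspace medians differ by $o_\Prob(n^{-1/2})$, even if they are based on different location estimators satisfying (E).
\item[(ii)] The limit in~\eqref{eq:limit} has a Lebesgue density on $S(k)$, finite moments of all orders and mean zero.
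The covariance matrix of its vectorization is
\[
\sigma_1(I+C_{k,k})(\Sigma_0\otimes\Sigma_0)+\sigma_2\,\mathrm{vec}(\Sigma_0)\mathrm{vec}(\Sigma_0)',
\]
where $\sigma_1=\E A(G)_{12}^2/(4f(1)^2)$ and $\sigma_2=\E A(G)_{11}A(G)_{22}/(4f(1)^2)$.
\item[(iii)] There is no square integrable function $\ell$ with mean zero such that
\[
\sqrt n\,(\widehat\Sigma_n-\Sigma_0)=\frac1{\sqrt n}\sum_{i=1}^n\ell(X_i)+o_\Prob(1).
\]
\end{itemize}
\end{corollary}

Part (i) shows that the choice among the deepest matrices is immaterial to first order.
Part (iii) shows that~\eqref{eq:limit} cannot be obtained from an influence function expansion.
We have no closed form for $\sigma_1$ and $\sigma_2$.
They depend only on $k$ and on the law of $\|Z\|$.

The second case of Proposition~\ref{prop:conditions} leads to a corresponding result for~\eqref{eq:mindist}.

\begin{theorem}
\label{th:mindist}
Let $X_1,\ldots,X_n$ be a sample from $N(\mu_0,\Sigma_0)$, and let $G(w,s)$ be the $N(0,I)$-Brownian bridge evaluated at the halfspace $\{w'z\geq s\}$.
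With probability one,
\[
(b,A)\mapsto\sup_{\|w\|=1,\,s\in\R}\big|G(w,s)-\varphi(s)(w'b+\tfrac12s\,w'Aw)\big|
\]
has a unique minimizer $(b^*,A^*)$ in $\R^k\times S(k)$.
Every minimum halfspace distance estimator satisfies
\[
\sqrt n\,\big(\widetilde\mu_n-\mu_0,\ \widetilde\Sigma_n-\Sigma_0\big)\ \rightsquigarrow\
\big(\Sigma_0^{1/2}b^*,\ \Sigma_0^{1/2}A^*\Sigma_0^{1/2}\big).
\]
\end{theorem}

\section{Appendix}
\label{sec:appendix}
\subsection{Proofs for Section~\ref{sec:def}}
\textbf{Proof of Lemma~\ref{lem:reduction}:}
By (a) and (b),
\[
c\min(|\widehat\theta_n|,1)\leq\|\Gamma(\widehat\theta_n)\|\leq\|\Gamma_n(0)\|+O_\Prob(n^{-1/2})=O_\Prob(n^{-1/2}),
\]
so that $t_n=\sqrt n\,\widehat\theta_n$ is tight.
Using (a) and (b) once more, we find $\sqrt n\,\Gamma_n(\widehat\theta_n)=G_n-q_{t_n}+o_\Prob(1)$, and $\sqrt n\,\Gamma_n(t/\sqrt n)=G_n-q_t+o_\Prob(1)$ for fixed $t$.
Hence $\|G_n-q_{t_n}\|\leq\|G_n-q_t\|+o_\Prob(1)$.
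By Prohorov's theorem, every subsequence has a further subsequence along which $(G_n,t_n)$ has a weak limit $(G,t^*)$.
This limit satisfies $\|G-q_{t^*}\|\leq\|G-q_t\|$ for all rational $t$, with probability one.
By (c), $t^*=\tau(G)$.
\hfill\tqed

\subsection{Proofs for Section~\ref{sec:unique}}
For $\psi\in L^2(P)$, let $h_\psi(u)=\Cov_P(\psi,g_u)$, which is odd and continuous.
By the Cameron--Martin theorem (e.g., see~\cite{bogachev1998}), the processes $\G$ and $\G+\Cov_P(\psi,\cdot)$ have equivalent laws, and for Borel sets $\mathcal B\subset C(T)$,
\begin{equation}
\label{eq:CM}
\Prob(G\in\mathcal B)=\E\Big[\one_{\mathcal B}(G+h_\psi)\exp\big(-\G\psi-\tfrac12\Var_P\psi\big)\Big].
\end{equation}
We also use two consequences of~\eqref{eq:duality}.
First, if $q$ is any best approximation of $F$, the optimal measures are the members of $\mathcal M$ that are carried by $\{F-q=V(F)\}$.
Second, if $\|F_j-F\|\to0$ and $F$ has a unique optimal measure $\mu_F$, then any optimal measures for $F_j$ converge weakly to $\mu_F$, because $\mathcal M$ is compact.

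We need three lemmas.
The first adapts the standard argument for uniqueness of the maximum of a Gaussian process (compare Lemma~2.6 in~\cite{kimpollard1990}).
Let $\mathcal R$ be the Borel set of odd continuous $F$ that have a unique optimal measure $\mu_F$, carried by at most $m+1$ unrelated points of $T_0$.

\begin{lemma}
\label{lem:dual}
$\Prob(G\in\mathcal R)=1$.
\end{lemma}
\textbf{Proof:}
By (A4), the values of $G$ at $m+1$ unrelated points of $T_0$ have a joint density.
Hence $G\notin\Q$ and $V(G)>0$, with probability one.
Let $q$ be a best approximation and $\mathcal C=\{G-q=V(G)\}$.
Since $G-q$ is odd and vanishes outside $T_0$, the points of $\mathcal C$ are unrelated points of $T_0$.

The optimal measures form a compact convex set, whose extreme points are carried by at most $m+1$ points.
Indeed, if an optimal $\mu$ charges $m+2$ disjoint sets, there is a function $\chi$, constant on each of them, zero elsewhere and not identically zero,
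with $\int\chi\,d\mu=\int\chi q'\,d\mu=0$ for all $q'\in\Q$.
Then $(1\pm\eps\chi)\mu$ are optimal for small $\eps$.

Fix $v\in T$ and let $h=h_{g_v}$.
The convex function $s\mapsto V(G+sh)$ is differentiable outside a countable set.
By Fubini's theorem and the equivalence of the laws of $G+sh$ and $G$, it is differentiable at $0$ with probability one.
For each optimal $\mu$, the number $\int h\,d\mu$ is a subgradient at $0$, so it does not depend on $\mu$.
With probability one this holds for all $v$ in a countable dense set.
If now $\mu$ and $\mu'$ are extreme optimal measures, the finite sum $\sum_u(\mu-\mu')(\{u\})g_u$ is uncorrelated with these $g_v$, and by continuity with all $g_v$.
It therefore has variance zero, and (A4) gives $\mu=\mu'$.
The Krein--Milman theorem completes the proof.
\hfill\tqed

\bigskip

The second lemma says that every point of $T$, including a random one, looks typical at most scales.
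Fix $0<\eta\leq1$, put $y_j=2^{-j}$, and let $N_j$ be a maximal subset of $T$ whose points are at distance at least $\eta y_j$ from each other.
Every point of $T$ lies within $\eta y_j$ of $N_j$.
By volume comparison, a ball of radius $6y_j$ contains at most $C(\eta)$ points of $N_j$.
For $c\in T$, define
\begin{equation}
\label{eq:bump}
\psi_{j,c}=y_j^{-1/2}g_c\one_{W(c,y_j)}.
\end{equation}
We say that a sequence $c_j\in N_j$, $j\geq1$, \emph{tracks} $x$ if $\rho(c_j,x)\leq2y_j$ for all $j$.

\begin{lemma}
\label{lem:scales}
There is a constant $\Lambda=\Lambda(\eta)>0$ such that, with probability one, for all $x\in T$ and all sequences that track $x$,
\[
\limsup_{N\to\infty}\frac1N\sum_{j=1}^N\Big[(\G\psi_{j,c_j})^2+y_j^{-1}\big(G(c_j)-G(x)\big)^2\Big]\leq\Lambda.
\]
\end{lemma}
\textbf{Proof:}
For a tracking sequence we have $\rho(c_j,c_{j+1})\leq3y_j$.
Let $a_j=\psi_{j,c_j}$ and $b_j=y_j^{-1/2}(g_{c_j}-g_{c_{j+1}})$.
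Both functions are bounded by $2y_j^{-1/2}$ and vanish outside $W(c_j,3y_j)$.
By (A1), for $j\leq l$,
\[
|\Cov_P(a_j,a_l)|\leq12C_0(y_l/y_j)^{1/2}+36C_0^2(y_jy_l)^{1/2}\leq C\,2^{-(l-j)/2},
\]
and the same holds for the $b_j$.
Hence the covariance matrices of $(\G a_j)_{j\leq N}$ and $(\G b_j)_{j\leq N}$ have eigenvalues at most $C_1$, uniformly in $N$ and in the sequence.
It follows that
\[
\Prob\Big(\sum_{j\leq N}(\G a_j)^2>tN\Big)\leq2^{N/2}e^{-tN/(4C_1)},
\]
and likewise for the $b_j$.
There are at most $C_2(\eta)^{N+1}$ possible initial segments $(c_1,\ldots,c_{N+1})$.
Choose $t=t(\eta)$ large.
By the Borel--Cantelli lemma, with probability one there is $N_0$ such that, for $N\geq N_0$ and all tracking sequences,
$\sum_{j\leq N}(\G a_j)^2\leq tN$ and $\sum_{j\leq N}\zeta_j^2\leq tN$, where $\zeta_j=\G b_j$.

By continuity of $G$, we have $y_j^{-1/2}(G(c_j)-G(x))=\sum_{l\geq j}2^{-(l-j)/2}\zeta_l$.
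The square of this sum is at most $4\sum_{l\geq j}2^{-(l-j)/2}\zeta_l^2$.
For $N\geq N_0$ we obtain
\[
\sum_{j\leq N}y_j^{-1}(G(c_j)-G(x))^2\leq16\,tN+16\sum_{l>N}2^{-(l-N)/2}\,tl\leq C\,tN.
\]
\hfill\tqed

\bigskip

The third lemma shows that the shift associated with~\eqref{eq:bump} has a peak at $c$, with height of order $\sqrt{y_j}$ and width of order $y_j$.

\begin{lemma}
\label{lem:peak}
Let $x_1,\ldots,x_r\in T_0$ be unrelated, suppose that (A2) holds at each of them with $c=\eta$, and let $\eps>0$.
There are disjoint balls $U_i$ centered at $x_i$ such that the following holds for all large $j$, with $y=y_j$.
If $\rho(c_i,x_i)\leq2y$ for all $i$, and $h=\sum_ih_{\psi_{j,c_i}}$, then $\|h\|\leq2rC_0\sqrt y$ and
\begin{equation}
\label{eq:peak}
h(c_i)-h(v)\geq2\eta\,y^{-1/2}\min(y,\rho(c_i,v))-\eps\sqrt y,\qquad v\in U_i.
\end{equation}
\end{lemma}
\textbf{Proof:}
The bound on $\|h\|$ follows from (A1).
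Let $U_i=B(x_i,\delta)$, with $\delta$ so small that the balls are disjoint and lie in the neighborhoods of (A2), and let $2y\leq\delta$.
For $v\in U_i$, the function $\Delta=g_{c_i}-g_v$ vanishes outside $W(x_i,\delta)$.
With $\chi_l=g_{c_l}\one_{W(c_l,y)}$,
\[
\sqrt y\,\big(h(c_i)-h(v)\big)=\sum_{l=1}^r\Big(\int\chi_l\Delta\,dP-\int\chi_l\,dP\int\Delta\,dP\Big).
\]
Each product of two integrals is at most $2C_0^2y\delta$ in absolute value.
For $l=i$, we have $\int\chi_i\Delta\,dP=2P(W(c_i,y)\cap\{g_v\ne g_{c_i}\})$, to which (A2) applies.
For $l\ne i$, \eqref{eq:bands} gives $|\int\chi_l\Delta\,dP|\leq2P(W(x_l,3y)\cap W(x_i,\delta))$.
By (A3), the error terms add up to at most $\eps y$ if we first choose $\delta$ small and then $j$ large.
\hfill\tqed

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{th:unique}:}
Let $E$ be the event that $G\in\mathcal R$ and that some nonzero $q\in\Q$ vanishes at all atoms of $\mu_G$.
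It suffices to show that $E$ is a null set.
Indeed, the difference of two best approximations vanishes at all atoms, which gives (ii).
Outside $E$, the evaluations at the atoms span the dual of $\Q$, and they are linearly dependent because $\mu_G\in\mathcal M$.
So there are at least $m+1$ atoms, and (i) follows from Lemma~\ref{lem:dual}.

\medskip\noindent
\emph{Step 1: nearby positions that carry no member of $\mathcal M$.}
Fix an outcome in $E$, write $\mu_G=\sum_{i=1}^r\mu_i\delta_{x_i}$, and let $q\ne0$ vanish at all $x_i$.
Let $\nu\geq1$ be the smallest order of vanishing of $q$ at these points, and suppose that it occurs at $x_1$.
By (A5), $\nu$ is finite.
In normal coordinates,
\[
q(\exp_{x_i}w)=p_i(w)+o(|w|^\nu),
\]
where each $p_i$ is a homogeneous polynomial of degree $\nu$ or zero, and $p_1\ne0$.
Choose a unit vector $w_0$ with $p_1(w_0)\ne0$.
Put $z_1(y)=\exp_{x_1}(yw_0)$, and $z_i(y)=x_i$ for $i>1$.
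If $\rho(v_i,z_i(y))\leq2\eta y$ for all $i$, where $\eta\leq1$, then as $y\downarrow0$,
\[
y^{-\nu}q(v_i)=p_1(w_0)\one_{\{i=1\}}+O(\eta)+o(1),
\]
where the constant in $O(\eta)$ depends only on the $p_i$.
For all sufficiently small $\eta$ we therefore have the following property:
\begin{equation}
\label{eq:star}
\sum_{i=1}^r\lambda_iq(v_i)\ne0,\quad\text{if $y$ and $\max_i|\lambda_i-\mu_i|$ are small and $\rho(v_i,z_i(y))\leq2\eta y$ for all $i$.}
\end{equation}
Let $E_\eta$ consist of the outcomes in $E$ for which~\eqref{eq:star} holds for some choice of $q$ and $w_0$, all $\mu_i\geq\eta$, and (A2) holds at all $x_i$ with $c=\eta$.
Then $E=\bigcup_lE_{1/l}$.
We fix $\eta$ and show that $E_\eta$ is a null set.
Put
\[
L=\sqrt{2(m+1)\Lambda(\eta)},\qquad K=(L+1)/\eta^3.
\]

\medskip\noindent
\emph{Step 2: events of small probability.}
For $\delta>0$, let $\mathcal B_\delta$ be the set of $F\in\mathcal R$ for which $\mu_F$ has an atom of mass less than $\delta$, or two atoms at distance less than $\delta$.
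These sets decrease to the empty set, so that
\begin{equation}
\label{eq:Bdelta}
\lim_{\delta\downarrow0}\Prob(G\in\mathcal B_\delta)=0.
\end{equation}
Fix $\delta$.
For a tuple $\mathbf c=(c_1,\ldots,c_r)$ of points of $N_j$, with $1\leq r\leq m+1$, let $\psi_{j,\mathbf c}=K\sum_i\psi_{j,c_i}$.
Let $\mathcal B(j,\mathbf c)$ be the set of $F\in\mathcal B_\delta$ for which $\mu_F$ has an atom in each of the balls $B(c_i,\eta y_j)$.
Define
\[
A_j(\mathbf c)=\big\{G+h_{\psi_{j,\mathbf c}}\in\mathcal B(j,\mathbf c),\ \G\psi_{j,\mathbf c}\leq K(m+1)L\big\},
\qquad A_j=\bigcup_{\mathbf c}A_j(\mathbf c).
\]
By (A1), $\Var_P\psi_{j,\mathbf c}\leq K^2(m+1)^2C_0$.
Hence~\eqref{eq:CM} gives $\Prob(A_j(\mathbf c))\leq C_3\Prob(G\in\mathcal B(j,\mathbf c))$.
If $F\in\mathcal B(j,\mathbf c)$, each $c_i$ lies within $\eta y_j$ of one of the at most $m+1$ atoms of $\mu_F$.
For given $j$, a function $F$ therefore belongs to at most $C_4$ of the sets $\mathcal B(j,\mathbf c)$.
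Summing over $\mathbf c$, we find
\begin{equation}
\label{eq:Aj}
\Prob(A_j)\leq C_3C_4\,\Prob(G\in\mathcal B_\delta),
\end{equation}
where $C_3$ and $C_4$ depend neither on $j$ nor on $\delta$.

\medskip\noindent
\emph{Step 3: on $E_\eta$, the event $A_j$ occurs for at least half of all $j$.}
We discard the null set of Lemma~\ref{lem:scales}.
We also discard the outcomes for which one of the countably many functions $G+h_{\psi_{j,\mathbf c}}$ is not in $\mathcal R$.
These form a null set by Lemma~\ref{lem:dual} and the Cameron--Martin theorem.

Fix a remaining outcome in $E_\eta$.
Choose $c_{j,i}\in N_j$ within $\eta y_j$ of $z_i(y_j)$, so that $(c_{j,i})_{j\geq1}$ tracks $x_i$.
Call $j$ \emph{good} if
\begin{equation}
\label{eq:good}
|\G\psi_{j,c_{j,i}}|\leq L\quad\text{and}\quad|G(c_{j,i})-G(x_i)|\leq L\sqrt{y_j},\qquad i=1,\ldots,r.
\end{equation}
By Lemma~\ref{lem:scales} and the choice of $L$, the good $j$ have lower density at least $1/2$.
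We claim that $A_j(\mathbf c)$ occurs for all large good $j$, with $\mathbf c=(c_{j,1},\ldots,c_{j,r})$.
By~\eqref{eq:good}, only the condition $G+h_{\psi_{j,\mathbf c}}\in\mathcal B(j,\mathbf c)$ has to be checked.

Write $y=y_j$ and $c_i=c_{j,i}$, and take $h$ and $U_i$ from Lemma~\ref{lem:peak}, with $\eps=\eta^3/2$.
The shifted path is $\widetilde G=G+Kh$.
Let $\widetilde\mu$ be its optimal measure and $\widetilde q$ a best approximation.
Limits below are taken along good $j\to\infty$.
Since $\|h\|=O(\sqrt y)$, we have $\widetilde\mu\to\mu_G$ weakly, and so $\widetilde\mu(U_i)\to\mu_i$.
Since $\|\widetilde q\|\leq2\|\widetilde G\|$ and $\Q$ has finite dimension, the Lipschitz constant of $\widetilde q$ stays bounded.
From $\sum_i\mu_i\widetilde q(x_i)=0$ and~\eqref{eq:good} we obtain
\begin{equation}
\label{eq:lower}
V(\widetilde G)\geq\sum_i\mu_i(\widetilde G-\widetilde q)(c_i)\geq V(G)-L\sqrt y+K\sum_i\mu_ih(c_i)-O(y).
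\end{equation}
On the other hand, let $\beta=\sum_i\widetilde\mu\big(U_i\setminus B(c_i,\eta y)\big)$.
By~\eqref{eq:peak} and $\|h\|=O(\sqrt y)$,
\[
\int h\,d\widetilde\mu\leq\sum_i\mu_ih(c_i)-2\eta^2\beta\sqrt y+\eps\sqrt y+o(\sqrt y).
\]
Because $\widetilde\mu\in\mathcal M$, we have $V(\widetilde G)=\int\widetilde G\,d\widetilde\mu\leq V(G)+K\int h\,d\widetilde\mu$.
Comparison with~\eqref{eq:lower} yields
\[
2\eta^2K\beta\leq L+K\eps+o(1).
\]
Hence $\beta\leq3\eta/4$ for large good $j$.
As $\widetilde\mu(U_i)\to\mu_i\geq\eta$, each ball $B(c_i,\eta y)$ then contains an atom $v_i$ of $\widetilde\mu$.

Suppose that $\widetilde G\notin\mathcal B_\delta$ for infinitely many good $j$.
For these $j$, the atoms of $\widetilde\mu$ have mass at least $\delta$ and mutual distances at least $\delta$.
By the mass bound and weak convergence, eventually every atom lies within $\delta/3$ of some $x_i$.
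So does $v_i$, and by the distance bound the $v_i$ are the only atoms.
Thus $\widetilde\mu=\sum_i\lambda_i\delta_{v_i}$, with $\lambda_i\to\mu_i$ and $\rho(v_i,z_i(y))\leq2\eta y$.
Now~\eqref{eq:star} contradicts $\int q\,d\widetilde\mu=0$.
This proves the claim.

\medskip\noindent
\emph{Step 4: conclusion.}
Up to a null set, $E_\eta$ is contained in the event that $\liminf_NN^{-1}\sum_{j\leq N}\one_{A_j}\geq1/2$.
By Fatou's lemma and~\eqref{eq:Aj}, this event has probability at most $2C_3C_4\Prob(G\in\mathcal B_\delta)$.
Since $E_\eta$ does not depend on $\delta$, it is a null set by~\eqref{eq:Bdelta}.
\hfill\tqed

\subsection{Proofs for Section~\ref{sec:elliptical}}
\textbf{Proof of Proposition~\ref{prop:conditions}:}
We begin with (i), and omit the sign $\sigma$ from the notation.
The distance $\rho$ is the angle between lines, with values in $[0,\pi/2]$.
Write $Z=RU$, where $U$ is uniform on the sphere and independent of $R=\|Z\|$.
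The law of $R$ has no atoms and $\Prob(R>1)>0$.
For $R>1$, put $\alpha=\arccos(1/R)$.
Then $|u'Z|>1$ if and only if $R>1$ and $\rho(U,u)<\alpha$.
By the triangle inequality, the sets
\[
W(u,y)=\{R>1,\ |\rho(U,u)-\alpha|\leq y\}
\]
satisfy~\eqref{eq:bands}.
Up to sign, $U=u\cos a+\xi\sin a$, where $a=\rho(U,u)$ has a density proportional to $\sin^{k-2}a$ on $[0,\pi/2]$,
$\xi$ is uniform on the unit sphere of $u^\perp$, and $a,\xi,R$ are independent.
The density of $a$ is bounded, which gives (A1).

For (A2), choose $0<\alpha_0<\alpha_1<\pi/2$ with $\Prob(R>1,\alpha_0\leq\alpha\leq\alpha_1)>0$, and put $\kappa=(\sin\alpha_0)/16$.
Let $v=u\cos\theta+w\sin\theta$, with $w$ a unit vector in $u^\perp$ and $0<\theta\leq\min(4\kappa,\pi/2-\alpha_1)$.
Consider the event
\[
\alpha_0\leq\alpha\leq\alpha_1,\qquad\alpha\leq a\leq\alpha+\kappa\min(y,\theta),\qquad\xi'w\geq1/2.
\]
Its probability is at least a constant times $\min(y,\theta)$.
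On this event, $Z\in W(u,y)$ and $|u'Z|\leq1$, whereas
\[
|v'U|\geq\cos a\cos\theta+\tfrac12\sin a\sin\theta\geq\cos\alpha-\kappa\theta-\tfrac12\theta^2+4\kappa\theta>\cos\alpha.
\]
Hence $|v'Z|>1$, and (A2) follows.

For (A3), let $v\ne\pm u$ and $U_R=u\cos\alpha+\xi\sin\alpha$.
On $W(u,y)$ we have $\rho(U,U_R)\leq y$.
Integrating over $a$ first, we get for $y\leq\delta$,
\[
P\big(W(u,y)\cap W(v,\delta)\big)\leq Cy\,\Prob\big(R>1,\ |\rho(U_R,v)-\alpha|\leq2\delta\big).
\]
As $\delta\downarrow0$, the last probability tends to
\begin{equation}
\label{eq:null}
\Prob\big(R>1,\ |u'v+\sqrt{R^2-1}\,\xi'v|=1\big)=0.
\end{equation}
Here we use that $\xi'v\ne0$ with probability one, and that the equation then has at most two solutions $R$.

For (A4), suppose that $\sum_ia_ig_{u_i}$ is constant $P$-almost everywhere.
By~\eqref{eq:null} and Fubini's theorem, there is a sphere of radius greater than $1$ on which the sum is constant almost everywhere,
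and which contains a point $z$ with $|u_1'z|=1$ and $|u_i'z|\ne1$ for $i>1$.
Near $z$ on this sphere, $g_{u_1}$ takes both values on open sets, while the other $g_{u_i}$ are constant.
Hence $a_1=0$, and in the same way all $a_i=0$.
Finally, (A5) holds because $u'Au$ is analytic on the connected projective space.

We turn to (ii).
Let $\vartheta=(1,z)/\|(1,z)\|$, so that $g_u$ is the sign of $u'\vartheta$, and let
\[
W(u,y)=\{|\rho(\vartheta,u)-\pi/2|\leq y\}.
\]
These sets satisfy~\eqref{eq:bands}.
Let $\omega$ be the uniform distribution on $T$.
The $\omega$-density of $\vartheta$ is proportional to $(1+\|z\|^2)^{(k+1)/2}e^{-\|z\|^2/2}$ on the open hemisphere around $e_0$.
It is bounded, which gives (A1), and it is bounded away from zero on compact subsets of this hemisphere.
Viewing the $W(u,y)$ as bands in $T$, we find as in part (i), for $y\leq\delta$,
\begin{equation}
\label{eq:two bands}
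\omega\big(W(u,y)\cap W(v,\delta)\big)\leq Cy\,\Prob(|\xi'v|\leq2\delta),
\end{equation}
where $\xi$ is uniform on the unit sphere of $u^\perp$.
The last probability tends to zero as $\delta\downarrow0$, locally uniformly in $u\ne\pm v$.
This gives (A3).

For (A2), fix $x\in T_0$.
By~\eqref{eq:two bands}, there is $\delta>0$ with $\omega(W(u,y)\cap W(e_0,\delta))\leq y/(2\pi)$ for all $u$ near $x$ and all $y\leq\delta$.
For $v$ near $x$, let $y'=\min(y,\rho(u,v))$, and let $v'$ be the point at distance $y'$ from $u$ on the geodesic to $v$.
The double wedge on which $u'\vartheta$ and $(v')'\vartheta$ have opposite signs has $\omega$-measure $y'/\pi$ and is symmetric under $\vartheta\mapsto-\vartheta$.
Up to a null set, it is contained in $W(u,y')\cap\{g_v\ne g_u\}$.
A part of it of measure at least $y'/(4\pi)$ lies in the compact set $\{\rho(\vartheta,e_0)\leq\pi/2-\delta\}$, and (A2) follows.

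Unrelated points of $T_0$ determine different hyperplanes in $\R^k$, so (A4) follows by the argument of part (i).
The functions in $\Q$ are odd, and they are analytic on the connected set $T_0$.
Near $\pm e_0$, they and their gradients are bounded by a polynomial in $|s|$ times $\varphi(s)$.
Hence they are Lipschitz on $T$ and (A5) holds.
\hfill\tqed

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{th:scatter}:}
The functions $g_u$ of Proposition~\ref{prop:conditions}(i) have mean zero, and their covariance is that of $G$.
Uniqueness of $A(G)$ therefore follows from Theorem~\ref{th:unique}.

The depth is unchanged if the data, $T_n$ and $\Sigma$ are transformed by the same affine map, so we may take $\mu_0=0$ and $\Sigma_0=I$.
Write $\Sigma=I+\theta$ and $s=\sqrt{u'\Sigma u}$.
Let $g_{u,t,\theta}(z)=2\one_{\{|u'(z-t)|>s\}}-1$ and $\Gamma_n(\theta)(u)=\int g_{u,T_n,\theta}\,dP_n$.
With probability one, no hyperplane contains more than $k$ observations.
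Hence, uniformly in $\Sigma$,
\[
D_n(\Sigma)=\tfrac12\big(1-\|\Gamma_n(\theta)\|\big)+O(1/n),
\]
so that $\widehat\Sigma_n-I$ minimizes $\|\Gamma_n\|$ up to $o_\Prob(n^{-1/2})$.

Let $F$ be the distribution function of $f$, and put
\[
\Gamma(\theta)(u)=\int g_{u,0,\theta}\,dP=-4\big(F(s)-F(1)\big).
\]
Since $F'(1)=f(1)>0$, condition (a) of Lemma~\ref{lem:reduction} holds with $q_\theta(u)=2f(1)\,u'\theta u$.
Furthermore,
\[
R_n(\theta)(u)=\sqrt n\int g_{u,T_n,\theta}\,d(P_n-P)-2\sqrt n\,\big(F(s+u'T_n)+F(s-u'T_n)-2F(s)\big).
\]
As $f$ is bounded, the second term is $O_\Prob(1)$, uniformly in $u$ and $\theta$.
As $f$ is continuous at $1$, it is $o_\Prob(1)$, uniformly in $u$, when $\theta\to0$ in probability.
Slabs form a Vapnik--Chervonenkis class, and hence a Donsker class~\cite{vdvw1996}.
Moreover, $g_{u,t,\theta}\to g_u$ in $L^2(P)$, uniformly in $u$, as $(t,\theta)\to0$.
By asymptotic equicontinuity, condition (b) holds with $G_n(u)=\sqrt n\int g_u\,dP_n$.
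Lemma~\ref{lem:reduction} gives
\begin{equation}
\label{eq:joint}
\big(G_n,\ \sqrt n(\widehat\Sigma_n-I)\big)\rightsquigarrow\big(G,\ A(G)/(2f(1))\big).
\end{equation}
\hfill\tqed

\bigskip

\noindent
\textbf{Proof of Corollary~\ref{cor:properties}:}
Again take $\mu_0=0$ and $\Sigma_0=I$.
The process $G_n$ in~\eqref{eq:joint} depends neither on $T_n$ nor on the choice of the median.
For two medians, every joint limit point thus consists of two copies of $A(G)/(2f(1))$, which proves (i).

For (ii), note that $\sup_u|u'A(G)u|\leq2\|G\|$, and that $\|G\|$ has all moments.
By uniqueness, $A(G)$ has the same law as $-A(G)$ and as $OA(G)O'$, for every orthogonal matrix $O$.
This gives mean zero and the stated form of the covariance (see Tyler~\cite{tyler1982}).

To obtain a density, we first show that each quadratic form equals $h_\psi$ for some $\psi$.
With $Z=RU$ as before, symmetry gives $\E[(UU'-I/k)g_u]=\kappa_1(uu'-I/k)$.
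Here $\kappa_1>0$, because for given $R$ the function $g_u$ is nondecreasing in $(u'U)^2$, and it is not constant if $R>1$.
For traceless $A$, the function $\psi=U'AU$ thus has $h_\psi(u)=\kappa_1u'Au$.
If $\psi$ is the indicator that $R$ exceeds its median, then $h_\psi$ is a positive constant, since $\E[g_u\mid R]$ is nondecreasing and not constant.
We can therefore choose uncorrelated $\psi_1,\ldots,\psi_m$ with variance one such that the $h_{\psi_a}$ form a basis of the quadratic forms.
Then $\sum_a(\G\psi_a)h_{\psi_a}(u)=u'Bu$, where $B$ has a normal density on $S(k)$ and is independent of $G^\perp(u)=G(u)-u'Bu$.
It follows that $A(G)=B+A(G^\perp)$ has a density.

For (iii), suppose that the expansion holds.
By~\eqref{eq:joint} and the joint convergence of $G_n$ and $n^{-1/2}\sum_i\ell(X_i)$, the best approximation of $G$ is then
\[
q_G=\sum_{a=1}^m(\G\ell_a)q_a
\]
with probability one, for a basis $q_1,\ldots,q_m$ of $\Q$ and certain $\ell_a\in L^2(P)$.
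For $\psi\in L^2(P)$, put $h_\psi^\perp=h_\psi-\sum_a\Cov_P(\psi,\ell_a)q_a$.
By the Cameron--Martin theorem, the following holds with probability one, for all rational $s>0$ and all $\psi=g_v$ with $v$ in a countable dense set:
the path $G+sh_\psi$ belongs to $\mathcal R$, and its difference with its best approximation is $G-q_G+sh_\psi^\perp$.

Let $x$ be an atom of $\mu_G$.
As $s\downarrow0$, the optimal measure of $G+sh_\psi$ converges to $\mu_G$, so it has an atom $x(s)\to x$.
The function $G-q_G+sh_\psi^\perp$ is maximal at $x(s)$, and therefore
\[
V(G)+sh_\psi^\perp(x)\leq V(G+sh_\psi)\leq V(G)+sh_\psi^\perp(x(s)).
\]
Dividing by $s$ shows that $h_\psi^\perp(x)$ has the same value for all atoms $x$.
Let $\widetilde\ell_a$ be the projection of $\ell_a$ on the closed span of the $g_v$, which have mean zero.
For any two atoms $x$ and $x'$, the function
\[
g_x-g_{x'}-\sum_a\big(q_a(x)-q_a(x')\big)\widetilde\ell_a
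\]
lies in this span and is orthogonal to it, so it vanishes.
Thus $g_x-g_{x'}$ belongs to a fixed space of finite dimension.
The differences of this type that belong to that space are spanned by finitely many of them, so by (A4) they involve only finitely many points.
Hence $\mu_G$ is carried by a fixed finite set $S\subset T$, with probability one.
By rotation invariance it is also carried by each rotated copy of $S$.
Some copy is disjoint from $S$, which is a contradiction.
\hfill\tqed

\bigskip

\noindent
\textbf{Proof of Theorem~\ref{th:mindist}:}
In the setting of Proposition~\ref{prop:conditions}(ii) we have $\G g_u=2G(w,s)$, and the map from $(b,A)$ to $\Q$ is injective.
Uniqueness therefore follows from Theorem~\ref{th:unique}.
By affine equivariance we may take $(\mu_0,\Sigma_0)=(0,I)$.
For $\theta=(b,A)$ and $H=\{w'z\geq s\}$, let $\Gamma_n(\theta)=P_n(H)-N(b,I+A)(H)$.
Then
\[
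\Gamma(\theta)=\Phi\Big(\frac{s-w'b}{\sqrt{1+w'Aw}}\Big)-\Phi(s)=-\varphi(s)\big(w'b+\tfrac12s\,w'Aw\big)+o(|\theta|),
\]
uniformly in $(w,s)$.
If $\|\Gamma(\theta)\|\leq\eps$ with $\eps$ small, then taking $s=0$ and $s=1$ shows that $|w'b|$ and $|w'Aw|$ are $O(\eps)$, uniformly in $w$.
This gives condition (a) of Lemma~\ref{lem:reduction}.
The remainder $R_n(\theta)=\sqrt n(P_n-P)(H)$ does not depend on $\theta$, and halfspaces form a Donsker class, which gives (b).
The theorem follows from Lemma~\ref{lem:reduction}.
\hfill\tqed

\begin{thebibliography}{99}

\bibitem{baihe1999}
Z.-D.~Bai and X.~He (1999).
Asymptotic distributions of the maximal depth estimators for regression and multivariate location.
\emph{Ann. Statist.} \textbf{27}, 1616--1637.

\bibitem{beranmillar1987}
R.~Beran and P.~W.~Millar (1987).
Stochastic estimation and testing.
\emph{Ann. Statist.} \textbf{15}, 1131--1154.

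\bibitem{bocinecnagy2025}
F.~Bo\v{c}inec and S.~Nagy (2025).
Location and scatter halfspace median under $\alpha$-symmetric distributions.
arXiv:2512.07634.

\bibitem{bogachev1998}
V.~I.~Bogachev (1998).
\emph{Gaussian Measures}. American Mathematical Society, Providence.

\bibitem{chengaoren2018}
M.~Chen, C.~Gao and Z.~Ren (2018).
Robust covariance and scatter matrix estimation under Huber's contamination model.
\emph{Ann. Statist.} \textbf{46}, 1932--1960.

\bibitem{donoholiu1988}
D.~L.~Donoho and R.~C.~Liu (1988).
The ``automatic'' robustness of minimum distance functionals.
\emph{Ann. Statist.} \textbf{16}, 552--586.

\bibitem{ferger2010}
D.~Ferger (2010).
Minimum distance estimation in normed linear spaces with Donsker-classes.
\emph{Math. Methods Statist.} \textbf{19}, 246--266.

\bibitem{kimpollard1990}
J.~Kim and D.~Pollard (1990).
Cube root asymptotics.
\emph{Ann. Statist.} \textbf{18}, 191--219.

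\bibitem{masse2002}
J.-C.~Mass\'e (2002).
Asymptotics for the Tukey median.
\emph{J. Multivariate Anal.} \textbf{81}, 286--300.

\bibitem{nolan1999}
D.~Nolan (1999).
On min-max majority and deepest points.
\emph{Statist. Probab. Lett.} \textbf{43}, 325--333.

\bibitem{paindaveine2018}
D.~Paindaveine and G.~Van Bever (2018).
Halfspace depths for scatter, concentration and shape matrices.
\emph{Ann. Statist.} \textbf{46}, 3276--3307.

\bibitem{pollard1980}
D.~Pollard (1980).
The minimum distance method of testing.
\emph{Metrika} \textbf{27}, 43--70.

\bibitem{rivlinshapiro1961}
T.~J.~Rivlin and H.~S.~Shapiro (1961).
A unified approach to certain problems of approximation and minimization.
\emph{J. Soc. Indust. Appl. Math.} \textbf{9}, 670--699.

\bibitem{tyler1982}
D.~E.~Tyler (1982).
Radial estimates and the test for sphericity.
\emph{Biometrika} \textbf{69}, 429--436.

\bibitem{vdvw1996}
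A.~W.~van der Vaart and J.~A.~Wellner (1996).
\emph{Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem{zhang2002}
J.~Zhang (2002).
Some extensions of Tukey's depth function.
\emph{J. Multivariate Anal.} \textbf{82}, 134--165.

\end{thebibliography}
\end{document}
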